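\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\bt}{\boldsymbol{\tau}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\SO}{SO}

\title[Infinitely many minimally embedded hypertori]{Infinitely many minimally embedded hypertori in the four- and five-dimensional spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the three-dimensional torus has infinitely many non-congruent minimal embeddings in $\Sp^4$, which disproves the uniqueness conjecture of Carlotto and Schulz. The same holds for $S^p\times S^q\times S^1$ in $\Sp^{p+q+2}$ whenever $p\in\{1,2\}$ and $q\geq1$. The construction also yields minimally embedded four-dimensional tori in $\Sp^5$ of arbitrarily large volume.
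\end{abstract}

\maketitle

\section{Introduction}

In the round three-dimensional sphere, topology exerts strong control over closed embedded minimal surfaces. Every genus occurs, by work of Lawson \cite{Law}, but the area is bounded in terms of the genus (Choi and Wang \cite{CW}), and Brendle \cite{Bre} proved that the Clifford torus is the only example of genus one. In higher dimensions Hsiang \cite{Hs1,Hs2} found infinitely many minimal embeddings of spheres and of certain products of two spheres. Much less is known about \emph{hypertori}, that is, hypersurfaces of the round sphere $\Sp^{m+1}$ diffeomorphic to the torus $T^m$.

Carlotto and Schulz \cite{CS} constructed a minimal embedding of $S^{n-1}\times S^{n-1}\times S^1$ in $\Sp^{2n}$ for every $n\geq2$, hence one of $T^3$ in $\Sp^4$. For $n\in\{2,3\}$ they obtained infinitely many minimal \emph{immersions} of these manifolds. They also gave a minimal embedding of $T^4$ in $\Sp^5$, confirming a claim in \cite{HH}. In analogy with Brendle's theorem, they conjectured that the minimal embedding of $T^3$ in $\Sp^4$ is unique up to ambient isometry \cite[Conjecture 3.7]{CS}.

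Their existence theorem has since been extended to all products $S^p\times S^q\times S^1$ by Firester and Tsiamis \cite{FT1}, and to products of a circle with an isoparametric hypersurface by Lai and Wei \cite{LW} and by Firester and Tsiamis \cite{FT2}. Wang, Wang and Zhou \cite{WWZ} gave a min-max construction of a minimal hypertorus in $\Sp^4$. Infinitely many further topological types in $\Sp^4$ were found by Kapouleas and Zou \cite{KZ} and by Wang \cite{Wan}. To our knowledge, the uniqueness conjecture has remained open. Our first result shows that it is false.

\begin{theorem}\label{thm:main}
Let $p\in\{1,2\}$ and $q\geq1$. Then $\Sp^{p+q+2}$ contains infinitely many pairwise non-isometric embedded minimal hypersurfaces diffeomorphic to $S^p\times S^q\times S^1$. In particular, $\Sp^4$ contains infinitely many non-congruent minimally embedded hypertori.
\end{theorem}

The cases $p=q=1$ and $p=q=2$ replace immersions by embeddings in the whole of \cite[Theorem 1.2]{CS}. One dimension above the conjecture, even the analogue of the Choi--Wang bound fails.

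\begin{theorem}\label{thm:volume}
For every even $N\geq2$ there is a sequence of pairwise non-isometric minimally embedded hypertori in $\Sp^5$ whose volumes converge to $N$ times the volume of the minimal Clifford hypersurface $S^1\times S^3$. In particular, the volume of minimal embeddings of $T^4$ in $\Sp^5$ is unbounded.
\end{theorem}

Let us describe the method for $T^3$. We take two nearby copies of the Clifford hypersurface $S^1\times S^2\subset\Sp^4$ and join them by thin catenoidal necks along two closed curves. Each curve is a helix, which goes once around $S^1$ while turning $\ell$ times around a parallel circle of $S^2$. Such a doubling needs a large set of necks, and this usually forces complicated topology. Here the helices become arbitrarily long as $\ell\to\infty$, yet a diffeomorphism of $S^1\times S^2$ untwists them, so the resulting manifold is $T^3$ for every $\ell$. Moreover, the helices are orbits of a circle action, so the gluing problem near them is two-dimensional.

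The analytic framework comes from earlier work. Equivariant reduction goes back to Hsiang and Lawson \cite{HL}, and weighted circle actions on $\Sp^4$ are used in \cite{Wan}. Doubling constructions were introduced by Kapouleas and Yang \cite{KY}. We follow the \emph{linearized doubling} approach of Kapouleas \cite{Kap} and Kapouleas and McGrath \cite{KM}, in which the sheets are graphs of singular Jacobi fields; see Chu and Stern \cite{ChS} for the variational meaning of the balancing conditions. The use of many sheets is modelled on Wiygul's stackings \cite{Wiy}. Zhang \cite{Zha} applied \cite{KM} in an orbit space to double $S^d\times S^2$ for large $d$, obtaining products of $S^d$ with surfaces of large genus. The new ingredient here is the twisting, which provides a small parameter without changing the topology. Since our orbit spaces collapse as $\ell\to\infty$, we do not appeal to the gluing theorems in these papers and prove the estimates we need.

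Our results do not cover the whole range one would like. We do not know whether $T^m$ embeds minimally in $\Sp^{m+1}$ for $m\geq5$, nor whether Theorem \ref{thm:main} holds for $p,q\geq3$; see Remark \ref{rem:limits}.

\section{Setup and preliminaries}\label{sec:setup}

Let $d\geq1$, $n\geq2$ and $m=d+n$, and define $\beta\in(0,\frac\pi2)$ by $\sin^2\beta=d/m$. We write the points of $\Sp^{m+1}\subset\R^{d+1}\times\R^{n+1}$ as
\[
\bigl(\sin(\beta+t)\,z,\ \cos(\beta+t)\,\omega\bigr),\qquad z\in\Sp^d,\quad
\omega=(e^{\ii\alpha}\cos\theta,\ \omega'\sin\theta)\in\Sp^n,
\]
with $\theta\in[0,\frac\pi2]$ and $\omega'\in\Sp^{n-2}$. Then $t$ is the signed distance from the minimal Clifford hypersurface $\Sigma=\{t=0\}$, whose Jacobi operator is $L=\Delta_\Sigma+2m$. On functions of $\omega$ alone, $L=\frac mn(\Delta_{\Sp^n}+2n)$. We write $z=e^{\ii\psi}$ if $d=1$, and $\omega'=e^{\ii\alpha'}$ if $n=3$. Given a large integer $\ell$, we define a twisted angle $\varphi\in\R/2\pi\mathbb Z$ in three cases:
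\[
\begin{array}{lll}
\text{(A)}\quad d=1,\ n\geq2, &\quad \varphi=\alpha-\ell\psi;\\[2pt]
\text{(B)}\quad d\geq1,\ n=3, &\quad \varphi=\alpha-\ell\alpha';\\[2pt]
\text{(C)}\quad d=1,\ n=3, &\quad \varphi=\alpha-\alpha'-\ell\psi.
\end{array}
\]
Cases (A) and (B) will give Theorem \ref{thm:main}, and case (C) will give Theorem \ref{thm:volume}.

Let $\hat G$ be $\SO(2)\times\SO(2)\times\mathrm O(n-1)$ in case (A), and $\SO(d+1)\times\SO(2)\times\SO(2)$ otherwise. This group is transitive on the level sets of $(\theta,t)$ and changes $\varphi$ by constants. Let $G\subset\hat G$ be the subgroup preserving $\varphi$. For $0<\theta<\frac\pi2$ and small $|t|$, its orbits are the level sets of $(\theta,\varphi,t)$.

Reversing all the angles that occur in $\varphi$ is an isometry, which induces $\varphi\mapsto-\varphi$. In case (C), the isometry $(\omega_1,\omega_2)\mapsto(\bar\omega_2,\bar\omega_1)$ of $\Sp^3\subset\mathbb C^2$ induces $\theta\mapsto\frac\pi2-\theta$ and preserves $\varphi$. An object is called \emph{symmetric} if it is invariant under $G$ and under these reflections.

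The gradients of $\theta,\varphi,t$ are mutually orthogonal, and
\[
|\nabla\varphi|^2=\ell^2\Lambda(\theta,t)^2+\Lambda_0(\theta,t),
\]
where $\Lambda\geq1$ and $\Lambda_0>0$ are independent of $\ell$ and smooth for $0<\theta<\frac\pi2$. Explicitly, $1/\Lambda=\sin(\beta+t)$ in cases (A) and (C), and $1/\Lambda=\cos(\beta+t)\sin\theta$ in case (B). Wirtinger's inequality in $\varphi$ therefore gives
\begin{equation}\label{eq:wirt}
\int_\Sigma|\nabla v|^2\geq\ell^2\int_\Sigma v^2\qquad\text{for $G$-invariant $v$ with vanishing $\hat G$-average.}
\end{equation}

Given $\theta_0\in(0,\frac\pi2)$, let $1/\eps$ be the value of $|\nabla\varphi|$ at $(\theta,t)=(\theta_0,0)$, so that $\eps$ is comparable to $1/\ell$. We use the coordinates
\[
x_1=(\theta-\theta_0)\cos\beta,\qquad x_2=\eps\varphi\in\R/2\pi\eps\mathbb Z .
\]
Up to a constant factor, the volume of the $G$-invariant hypersurface lying over a surface $S$ in $(x_1,x_2,t)$-space is
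\begin{equation}\label{eq:area}
\mathcal A(S)=\int_S V(x_1)\,W(t)\sqrt{A_1\nu_1^2+A_2\nu_2^2+\nu_3^2}\;dS .
\end{equation}
Here $\nu$ and $dS$ are the Euclidean unit normal and area element, and
\[
V=\frac{\cos\theta\sin^{n-2}\theta}{\cos\theta_0\sin^{n-2}\theta_0},\quad
W=\frac{\sin^d(\beta+t)\cos^n(\beta+t)}{\sin^d\beta\cos^n\beta},\quad
A_1=\frac{\cos^2\beta}{\cos^2(\beta+t)},\quad A_2=\eps^2|\nabla\varphi|^2 .
\]
All four functions equal $1$ at $x_1=t=0$, and $W'(0)=0$. With $A(x_1)=A_2(x_1,0)$, the Jacobi operator acts on $G$-invariant functions by
\begin{equation}\label{eq:L}
L=\partial_1^2+\frac{V'}{V}\,\partial_1+A\,\partial_2^2+2m .
\end{equation}

\begin{remark}\label{rem:coordinates}
Near $\{x_1=t=0\}$, all derivatives of $x_1,x_2,t$ on $\Sp^{m+1}$ are bounded independently of $\ell$, and on this set their differentials are orthonormal. Around any of its points we can thus complete $x_1,x_2,t$ to a coordinate system of fixed size in which the round metric is Euclidean at the centre and has uniformly bounded derivatives. In such coordinates, $G$-invariant hypersurfaces are cylinders $S\times\R^{m-2}$.
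\end{remark}

Throughout, $\ell$ is sufficiently large. The constants $C,c>0$ are independent of $\ell$ and of the position of the necks, which will range over a compact set. The same uniformity holds for the symbols $O$ and $o$, which refer to $\ell\to\infty$. We write $f\lesssim g$ if $f\leq C\ell^Cg$.

\begin{lemma}[Nondegeneracy]\label{lem:nondeg}
Every $G$-invariant $v\in C^2(\Sigma)$ satisfies $\sup|v|\leq C\sup|Lv|$.
\end{lemma}

\begin{proof}
Suppose first that $Lv=0$. The $\hat G$-average of $v$ lies in the kernel of $\Delta_{\Sp^n}+2n$, which is trivial because the eigenvalues of $\Sp^n$ are $0,n,2n+2,\dots$ Then \eqref{eq:wirt} forces $v=0$. The orthogonal projection onto $\ker L$ commutes with $G$, so all $G$-invariant functions are orthogonal to $\ker L$. The claim is now the standard elliptic estimate on the fixed manifold $\Sigma$.
\end{proof}

On functions of $\theta$, the equation $Ly=0$ reads
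\begin{equation}\label{eq:ode}
y''+\bigl((n-2)\cot\theta-\tan\theta\bigr)y'+2n\,y=0 .
\end{equation}
Let $y_1$ and $y_2$ be the solutions with $y_1(0)=y_2(\frac\pi2)=1$ that are smooth on $\Sp^n$ near $\{\theta=0\}$ and $\{\theta=\frac\pi2\}$, respectively. They are hypergeometric series in $\sin^2\theta$ and in $\cos^2\theta$.

\begin{lemma}[The admissible interval]\label{lem:ode}
Define $\theta_*\in(0,\frac\pi2)$ by $\cos^2\theta_*=2/(n+1)$. Then $y_1$ has a first zero $\theta_+\in(\theta_*,\frac\pi2)$, and $y_2$ has a last zero $\theta_-\in(0,\theta_*)$. Moreover, $y_1'<0<y_2'$ on $J=(\theta_-,\theta_+)$.
\end{lemma}

\begin{proof}
The function $\cos^2\theta-2/(n+1)$ is an eigenfunction of $\Sp^n$ with eigenvalue $2n+2$. Hence both $\{\theta<\theta_*\}$ and $\{\theta>\theta_*\}$ have first Dirichlet eigenvalue larger than $2n$. By domain monotonicity, $y_1>0$ on $[0,\theta_*]$ and $y_2>0$ on $[\theta_*,\frac\pi2]$.

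Each of the sets $\{\theta<\frac\pi2\}$ and $\{\theta>0\}$ contains an open hemisphere, whose first eigenvalue is $n<2n$. Neither set can therefore carry a positive solution of $\Delta y+2ny=0$, and so the zeros exist. The signs of the derivatives follow by integrating \eqref{eq:ode}, written in divergence form, from the respective endpoint.
\end{proof}

From now on $\theta_0\in J$. We define the positive function
\[
\Gamma(\theta)=c_0\,y_1(\min\{\theta,\theta_0\})\,y_2(\max\{\theta,\theta_0\}),
\]
with $c_0>0$ chosen so that $\partial_1\Gamma$ jumps by $1$ at $\theta_0$. Thus $L\Gamma=\delta(x_1)$. Let $\Gamma_0=\Gamma(\theta_0)$, and let $\gamma$ be the mean of the two one-sided values of $\partial_1\Gamma$ at $\theta_0$. Finally, set
\[
F(\theta)=\Lambda(\theta,0)\,y_1(\theta)\,y_2(\theta)\cos\theta\sin^{n-2}\theta .
\]
Logarithmic differentiation gives
\begin{equation}\label{eq:F}
2\gamma+\Gamma_0\Bigl(V'(0)+\tfrac12A'(0)\Bigr)=\frac{\Gamma_0}{\cos\beta}\,\frac{F'(\theta_0)}{F(\theta_0)}+O(\ell^{-2}).
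\end{equation}
The function $F$ is positive on $J$ and vanishes at both endpoints, so $F'$ changes sign in $J$.

\section{Existence of solutions modulo one obstruction}\label{sec:gluing}

We now construct one-parameter families of embedded hypersurfaces whose mean curvature is a multiple of a single prescribed function. The parameter will be chosen in Section \ref{sec:existence}.

\subsection{Preparation: Estimates for the Green's function}

Let $r=|x|$ be the flat distance from the origin in the $x$-cylinder, and let $K=\Sigma\cap\{x=0\}$. This is a $G$-orbit of codimension two in $\Sigma$. We write $f=O_*(g)$ if $r^j|\nabla^jf|\leq C_jg$ for all $j\geq0$. For $\xi\in\R\times\R/2\pi\mathbb Z$ set
\[
\Psi(\xi)=\log\bigl|1-e^{-|\xi_1|+\ii\xi_2}\bigr|,\qquad
\hat\Phi(\xi)=\Psi(\xi)+\tfrac12|\xi_1|+\gamma\xi_1=\tfrac12\log(2\cosh\xi_1-2\cos\xi_2)+\gamma\xi_1 .
\]
The function $\hat\Phi$ is harmonic away from the origin, where $\hat\Phi=\log|\xi|+\gamma\xi_1+O(|\xi|^2)$. Let $\chi_0(x_1)$ be a fixed cutoff function, equal to $1$ near $x_1=0$ and compactly supported in $\{0<\theta<\frac\pi2\}$.

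\begin{lemma}[Green's function]\label{lem:green}
There is a unique $G$-invariant function $\Phi$, smooth on $\Sigma\setminus K$, which solves $L\Phi=0$ there and $L\Phi=2\pi\delta_0$ in the coordinates $x$. It has the following properties.
\begin{enumerate}
\item[(i)] $\Phi=\eps^{-1}\Gamma+\chi_0\Psi(x/\eps)+O(\eps)$ on $\Sigma\setminus K$.
\item[(ii)] $\Phi=\log r+\Phi_0+O_*\bigl((r/\eps)^{1/2}\bigr)$ for $r\leq\eps$, with a constant $\Phi_0=\Gamma_0/\eps-\log\eps+O(\eps)$.
\item[(iii)] $\Phi(\eps\xi)-\Gamma_0/\eps\to\hat\Phi(\xi)$ smoothly on compact subsets of $\{\xi\neq0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:nondeg}. The function $\Psi$ has zero mean in $\xi_2$, decays like $e^{-|\xi_1|}$ and satisfies $\Delta\Psi=2\pi\delta_0-\delta(\xi_1)$. By \eqref{eq:L} and $A-1=O(|x_1|)$, the error
\[
E=L\bigl(\eps^{-1}\Gamma+\chi_0\Psi(x/\eps)\bigr)-2\pi\delta_0
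\]
is thus a function with zero mean in $x_2$, supported in the support of $\chi_0$, and
\[
\eps^2|E(\eps\xi)|\leq C\eps\,|\xi|^{-1}e^{-|\xi_1|/2}.
\]
In particular, $\eps^2E$ has norm $O(\eps)$ in $L^{4/3}(d\xi)$.

By \eqref{eq:wirt}, the operator $-L$ is coercive on $G$-invariant functions with zero $\hat G$-average, so we can solve $LR=-E$ in this class. Test the equation with $R$, and use Wirtinger's inequality and the embedding $H^1\subset L^4$ in the variable $\xi$. This gives $\|R\|_{H^1(d\xi)}\leq C\eps$ on a fixed neighbourhood of the support of $\chi_0$, and also $\|R\|_{L^2(\Sigma)}\leq C\eps$. Local $W^{2,4/3}$ estimates in $\xi$ then show that $R=O(\eps)$ in $C^{0,1/2}$ with respect to $\xi$ near that support. Elsewhere $LR=0$, and interior estimates on $\Sigma$ give $R=O(\eps)$. This proves existence and (i).

For bounded $\xi$ we have found that
\[
\Phi(\eps\xi)=\Gamma_0/\eps+\hat\Phi(\xi)+R(\eps\xi)+O(\eps\xi_1^2).
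\]
This yields (ii) and (iii) without derivatives. The derivative bounds follow from scaled Schauder estimates, since $r^2L(\log r+\Phi_0)=O_*(r)$ for $r\leq2\eps$ and $\eps^2L(\Gamma_0/\eps)=O(\eps)$.
\end{proof}

For fixed $\ell$, uniqueness and these estimates also show that $\Phi_0$, and $\Phi$ away from $K$, depend continuously on $\theta_0$.

\subsection{The necks and their sizes}

We shall use $N$ layers, numbered from bottom to top. A neck of \emph{level} $k\in\{1,\dots,N-1\}$ joins the layers $k$ and $k+1$. Let $k_0=N/2$. The positions of the necks depend on a parameter $\sigma\in[\sigma_-,\sigma_+]$, as follows.
\begin{itemize}
\item In cases (A) and (B) we take $N=2$ and a single neck, at the angle $\varphi_*=0$. The parameter is $\sigma=\theta_0$. The endpoints $\sigma_-<\sigma_+$ are fixed in $J$ so that $F'(\sigma_-)>0>F'(\sigma_+)$. We set $e=(1,0)$.
\item In case (C) we take any even $N\geq2$, with $\theta_0=\theta_*=\frac\pi4$ and $[\sigma_-,\sigma_+]=[\frac\pi4,\frac{3\pi}4]$. Level $k_0$ has two necks, at the angles $\varphi_*=\sigma$ and $-\sigma$. Every other level $k$ has one neck, at the angle $(k_0-1-k)\pi$ if $k<k_0$ and $(k-k_0)\pi$ if $k>k_0$. We set $e=(0,1)$.
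\end{itemize}
We regard $N$ as fixed, and call the neck of level $k_0$ at $\varphi_*$ \emph{distinguished}. For a neck $i$ at the angle $\varphi_i$, let $P_i=(0,\eps\varphi_i)$ and $r_i=|x-P_i|$, and let $\Phi_i$ be the translate of $\Phi$ with pole at $P_i$. For necks of equal or adjacent levels, the discs $\{r_i\leq\eps/4\}$ are disjoint. The sum $\Phi^{(k)}$ of the functions $\Phi_i$ of level $k$ is symmetric.

Let $(c_{kk'})$ be the $(N-1)\times(N-1)$ matrix with entries $2$ on the diagonal, $-1$ next to it and $0$ elsewhere. Let $D_k\in\{1,2\}$ be the number of necks of level $k$, and set $B^\infty_{kk'}=c_{kk'}D_{k'}$. The matrix $B^\infty$ is self-adjoint and positive definite for the inner product with weights $D_k$. By the Perron--Frobenius theorem, its least eigenvalue $\mu>0$ is simple and has a positive eigenvector $\eta$. We normalise $\eta_{k_0}=1$. In cases (A) and (B) we have $\mu=2$.

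Given $\bt=(\tau_1,\dots,\tau_{N-1})$ with positive entries, we define
\[
U_j=\tau_{j-1}\Phi^{(j-1)}-\tau_j\Phi^{(j)}\qquad(j=1,\dots,N),
\]
where terms with index $0$ or $N$ are omitted. Then $U_{k+1}-U_k=\sum_{k'}c_{kk'}\tau_{k'}\Phi^{(k')}$. If a function has the form $a\log r_i+b+o(1)$ as $r_i\to0$, we call $b$ its \emph{regular value} at $P_i$. The regular value of $U_{k+1}-U_k$ at a neck of level $k$ is linear in $\bt$, and we denote it by $(B\bt)_k$. Since $\Phi$ is even in $x_2$, the tridiagonal matrix $B$ is self-adjoint for the weights $D_k$. By Lemma \ref{lem:green}, $\eps B\to\Gamma_0B^\infty$. In particular, the entries of $B$ next to the diagonal are negative.

The two ends of a catenoid with waist $\tau_k$ are at vertical distance approximately $2\tau_k\log(2r/\tau_k)$. This leads to the matching condition
\begin{equation}\label{eq:match}
(B\bt)_k=2\tau_k\log(2/\tau_k)\qquad(k=1,\dots,N-1).
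\end{equation}

\begin{lemma}[Matching]\label{lem:match}
The system \eqref{eq:match} has a unique positive solution, which depends continuously on $\sigma$. With $\tau=\tau_{k_0}$, it satisfies
\begin{equation}\label{eq:tau}
\bt/\tau\to\eta,\qquad \eps\log(1/\tau)\to\tfrac12\mu\Gamma_0 .
\end{equation}
Moreover, all eigenvalues of $\hat B=B+2\diag\bigl(1+\log(\tau_k/2)\bigr)$ are at least $2$.
\end{lemma}

\begin{proof}
On the closed positive orthant, consider the $C^1$ function
\[
\sum_kD_k\Bigl(\tfrac12\tau_k(B\bt)_k+\tau_k^2\log(\tau_k/2)-\tfrac12\tau_k^2\Bigr).
\]
It is coercive and takes negative values, so it has a nonzero minimiser. At a point where $\tau_k=0$ and a neighbouring entry is positive, its $k$-th partial derivative is negative. Hence the minimiser is positive and solves \eqref{eq:match}.

Let $\bt$ be a positive solution and $y$ any positive vector. If $k$ maximises $\tau_k/y_k$, the signs of the off-diagonal entries give
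\[
2\log(2/\tau_k)=(B\bt)_k/\tau_k\geq(By)_k/y_k .
\]
The reverse inequality holds if $k$ minimises this ratio. Taking for $y$ another solution gives uniqueness. Now take for $y$ the positive eigenvector of $B$, whose direction converges to that of $\eta$ and whose eigenvalue $\mu_B$ satisfies $\eps\mu_B\to\mu\Gamma_0$. We obtain $2\log(1/\tau_k)=\mu_B+O(1)$ for all $k$. Inserting this in \eqref{eq:match} yields $B^\infty\bt=\mu\bt+o(\tau)$, and \eqref{eq:tau} follows.

Finally, the self-adjoint matrix $\hat B-2I$ has nonpositive off-diagonal entries and the positive null vector $\bt$, so it is positive semidefinite. As $\hat B$ is the Jacobian of \eqref{eq:match}, continuity follows from the implicit function theorem.
\end{proof}

We fix this solution. By \eqref{eq:tau}, the number $\tau$ is \emph{exponentially small} in $\ell$. Any positive power of $\tau$ therefore absorbs the polynomial factors hidden in the symbol $\lesssim$.

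\subsection{The approximate solutions}

Consider a neck $i$ of level $k$. Let $h_k=O(\tau/\eps)$ be the mean of the regular values of $U_{k+1}$ and $U_k$ at $P_i$. The catenoid
\begin{equation}\label{eq:cat}
x=P_i+\tau_k\cosh s\,(\cos\vartheta,\sin\vartheta),\qquad t=h_k+\tau_ks
\end{equation}
consists of the graphs of $C_i^\pm=h_k\pm\tau_k\arcosh(r_i/\tau_k)$. By \eqref{eq:match} and Lemma \ref{lem:green},
\begin{equation}\label{eq:compare}
U_{k+1}-C_i^+,\quad U_k-C_i^-\ =\ O_*\bigl(\tau(r_i/\eps)^{1/2}+\tau^3r_i^{-2}\bigr)\qquad\text{for }2\tau_k\leq r_i\leq\eps/4 .
\end{equation}
Fix a smooth function $\chi$ with $0\leq\chi\leq1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Near each neck $i$ of level $k$ we remove the disc $\{r_i<\tau_k\}$ from the domains of $U_{k+1}$ and $U_k$, and replace these functions by
\[
U_{k+1}+\chi(r_i/\tau^{2/3})\,(C_i^+-U_{k+1})\qquad\text{and}\qquad U_k+\chi(r_i/\tau^{2/3})\,(C_i^--U_k).
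\]
Call the resulting functions $u_1,\dots,u_N$. Their graphs $\{t=u_j\}$ over $\Sigma$ join to form a smooth, closed, connected, symmetric hypersurface $M$. It is two-sided, and its unit normal points alternately up and down along the layers.

Let $\varrho$ be a smooth symmetric weight on $M$ defined as follows. On the two layers joined by a neck $i$, it equals $r_i$ for $r_i\leq\eps/8$. It equals $\eps/4$ outside the regions $\{r_i\leq\eps/4\}$ of these layers, and it is interpolated at scale $\eps$ in between. Let $\|\cdot\|_j$ be the $C^{j,1/2}$ norm on $M$ for the metric $\varrho^{-2}g_M$. For a symmetric function $w$, let $M_w$ be the normal graph of $w$ over $M$ and $H_w$ its mean curvature. We set
\[
\mathcal P(w)=\varrho^2H_w,\qquad \mathcal L=\varrho^2\bigl(\Delta_M+|\II_M|^2+m\bigr),\qquad \mathcal Q(w)=\mathcal P(w)-\mathcal P(0)-\mathcal Lw ,
\]
with signs chosen so that $\mathcal L$ is the linearisation of $\mathcal P$. On the part $\{r_i\leq\tau^{1/3}\}$ of a neck we use the coordinates $(s,\vartheta)$ given by the first formula in \eqref{eq:cat}, with $s>0$ on the upper layer.

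\begin{lemma}[Basic estimates]\label{lem:basic}
The following statements hold for symmetric functions.
\begin{enumerate}
\item[(i)] $\|\mathcal P(0)\|_0\lesssim\tau^{4/3}$.
\item[(ii)] If $\|w\|_2,\|w'\|_2\leq c\tau$, then $\|\mathcal Q(w)-\mathcal Q(w')\|_0\leq C\tau^{-1}(\|w\|_2+\|w'\|_2)\|w-w'\|_2$.
\item[(iii)] Up to operators of norm $O(\tau^{1/4})$ from $\|\cdot\|_2$ to $\|\cdot\|_0$, the operator $\mathcal L$ equals
\[
\mathcal J=\partial_s^2+\partial_\vartheta^2+2\sech^2s\quad\text{on }\{\varrho\leq\tau^{1/3}\},\qquad \varrho^2L\quad\text{on }\{\varrho\geq2\tau^{2/3}\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:green} and Schauder estimates, the scale-invariant $C^l$ norms of $U_j$ are $\lesssim\tau$ where $\varrho\geq\tau^{2/3}$, for every $l$. Around any point of $M$, we magnify distances by $1/\varrho$.

Where $\varrho\geq2\tau^{2/3}$, the magnified hypersurface is a graph over the magnified $\Sigma$ of size $\lesssim\tau/\varrho\leq\tau^{1/3}$. This gives the second part of (iii). Since $LU_j=0$, only quadratic terms contribute to the mean curvature there, so $\mathcal P(0)$ has size $\lesssim\tau^2/\varrho\leq\tau^{4/3}$.

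Where $\varrho=r_i\leq\tau^{1/3}$, we use the coordinates of Remark \ref{rem:coordinates}. The magnified metric differs from the Euclidean one by $O(r_i+|t|)\lesssim\tau^{1/3}$. By \eqref{eq:compare}, the magnified hypersurface differs from the cylinder over the catenoid by $\lesssim\tau^{2/3}$. Since $\mathcal J$ is $r_i^2$ times the Jacobi operator of the catenoid, the first part of (iii) follows.

For $r_i\leq2\tau^{2/3}$ there are three contributions to $\mathcal P(0)$. The deviation from the catenoid contributes $\lesssim\tau^{4/3}$, by \eqref{eq:compare}. The deviation of the metric coefficients, multiplied by the curvature $O(\tau/r_i^2)$ of the catenoid and by $r_i^2$, contributes $\lesssim(r_i+\tau)\tau$. The Christoffel symbols contribute $O(r_i^2)$. This proves (i).

In both regions the magnified hypersurface has uniformly bounded geometry. Hence $\mathcal P(w)/\varrho$ is a smooth function, with uniformly bounded derivatives, of the magnified $2$-jet of $w/\varrho$. As $\varrho\geq c\tau$, Taylor's formula gives (ii).
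\end{proof}

\begin{lemma}[Embeddedness]\label{lem:embedded}
If $w$ is symmetric and $\|w\|_2\leq\tau^{5/4}$, then $M_w$ is embedded.
\end{lemma}

\begin{proof}
Extend $u_k$ and $u_{k+1}$ by the constant $h_k$ to the holes of level $k$. Let $r$ be the minimum of the $r_i$ over the necks of level $k$. We claim that
\begin{equation}\label{eq:gap}
u_{k+1}-u_k\geq c\tau\qquad\text{wherever }r\geq2\tau_k .
\end{equation}
For $r\leq\tau^{2/3}$ this is clear from \eqref{eq:cat}. Lemma \ref{lem:green}(i) gives
\[
\log\min\{r_i/\eps,1\}-C\leq\Phi_i-\eps^{-1}\Gamma\leq C .
\]
Outside the discs of radius $\tau^{2/3}$ around the necks of levels $k-1$, $k$ and $k+1$, we deduce from \eqref{eq:compare} that
\[
u_{k+1}-u_k\geq\eps^{-1}\Gamma\,(B^\infty\bt)_k+2\tau_k\log\min\{r/\eps,1\}-C\tau .
\]
Here $(B^\infty\bt)_k=(\mu+o(1))\tau_k$ and $\Gamma\geq c$. If $\tau^{2/3}\leq r\leq\eps$, then $\Gamma=\Gamma_0+O(\eps)$, while \eqref{eq:tau} gives $2\log(r/\eps)\geq-(\frac23\mu\Gamma_0+o(1))/\eps$. So the right-hand side is at least $c\tau/\eps$ in all cases.

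It remains to consider such a disc around a neck of level $k\pm1$. On it, $u_{k+1}$ is either a radially nonincreasing function or has oscillation $o(\tau)$. Likewise, $u_k$ is either radially nondecreasing or has oscillation $o(\tau)$. The bound on the boundary circle thus persists inside, and \eqref{eq:gap} is proved.

Away from the waists, $M_w$ consists of graphs that are $O(\tau^{5/4})$-close to the $u_j$. Near each waist, after magnification by $1/\tau$, it is $C^1$-close to a fixed embedded piece of the cylinder over a catenoid. By \eqref{eq:gap}, these pieces do not cross.
\end{proof}

\subsection{The perturbation process}

Horizontal translations of the necks form an approximate kernel of $\mathcal L$. Exactly one of them is symmetric: the translation of the distinguished neck in the direction $e$, accompanied in case (C) by that of its mirror image.

Fix a smooth function $\zeta\geq0$, not identically zero, with support in $(-1,1)$. On the distinguished neck we set
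\[
Z=\zeta(s)\,e\cdot(\cos\vartheta,\sin\vartheta),\qquad \Pi w=\int_0^{2\pi}w(0,\vartheta)\,e\cdot(\cos\vartheta,\sin\vartheta)\,d\vartheta .
\]
We extend $Z$ to $M$ by symmetry and by zero.

\begin{lemma}[Linear estimate]\label{lem:linear}
On symmetric functions, the map $(w,\lambda)\mapsto(\mathcal Lw-\lambda Z,\Pi w)$ is an isomorphism from $C^{2,1/2}\times\R$ to $C^{0,1/2}\times\R$, and
\[
\|w\|_2+|\lambda|\lesssim\|\mathcal Lw-\lambda Z\|_0+|\Pi w| .
\]
\end{lemma}

\begin{proof}
The map is Fredholm of index zero, so we only need the estimate. Set
\[
\delta=\|\mathcal Lw-\lambda Z\|_0+|\Pi w|+\tau^{1/6}\|w\|_2 .
\]
It suffices to show $\sup|w|+|\lambda|\lesssim\delta$. Indeed, Schauder estimates then give $\|w\|_2\lesssim\delta$, and the last term of $\delta$ can be absorbed.

\emph{Step 1: The necks.} On a neck of level $k$, define $s_1>0$ by $\tau_k\cosh s_1=\tau^{1/3}$. By Lemma \ref{lem:basic}(iii), $\mathcal Jw=\lambda Z+O(\delta)$ for $|s|\leq s_1$. Note that
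\begin{equation}\label{eq:decay}
e^{|s|-s_1}\|w\|_2\leq C\delta\qquad\text{where }r_i\leq4\tau^{1/2}.
\end{equation}
We expand $w$ in a Fourier series in $\vartheta$, and denote by $y(s)$ a coefficient of frequency $l$.

If $l\geq2$, then $y''-(l^2-2\sech^2s)y=O(\delta)$, with $l^2-2\sech^2s\geq l^2/2$ and $|y(\pm s_1)|\leq Cl^{-2}\|w\|_2$. The maximum principle gives $|y|\leq Cl^{-2}(\delta+e^{|s|-s_1}\|w\|_2)$, which is summable in $l$.

If $l=1$, symmetry leaves only the coefficient of $e\cdot(\cos\vartheta,\sin\vartheta)$ on the distinguished neck to be considered. With $g=\sech s$, it satisfies
\[
\bigl(g^2(y/g)'\bigr)'=g\,\bigl(\lambda\zeta+O(\delta)\bigr),\qquad |y(0)|\leq\delta .
\]
Integration over $[-s_1,s_1]$ yields $|\lambda|\leq C\delta$. Integration from $s$ to the nearer endpoint then yields $g^2|(y/g)'|\leq C(\delta e^{-|s|}+e^{-s_1}\|w\|_2)$. Integrating once more, from $0$, we obtain $|y|\leq C(\delta+e^{|s|-s_1}\|w\|_2)$.

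If $l=0$, the homogeneous equation has the solutions $\tanh s$ and $s\tanh s-1$. By variation of constants, $y$ differs by $O(s_1^2\delta)$ from the combination of them with the same initial data at $s=0$.

Let $v_j=\pm w$ on layer $j$, with the plus sign if the normal of $M$ points upwards there. Extend $v_{k+1}$ across the neck as $\pm w$ with the same sign. We have shown, using \eqref{eq:decay} and $s_1\lesssim1$, that
\begin{equation}\label{eq:inner}
\bigl|v_{k+1}-a_k\tanh s-b_k(s\tanh s-1)\bigr|\lesssim\delta\qquad\text{where }r_i\leq4\tau^{1/2},
\end{equation}
for constants with $|a_k|+|b_k|\leq C\|w\|_2$. By Schauder estimates, the same bound holds in the scaled $C^2$ norm on the annuli $\{\tau^{1/2}\leq r_i\leq2\tau^{1/2}\}$. Up to errors $\lesssim\delta$, on these annuli we thus have
\[
v_{k+1}=a_k+b_k\bigl(\log(2r_i/\tau_k)-1\bigr),\qquad v_k=a_k-b_k\bigl(\log(2r_i/\tau_k)-1\bigr).
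\]

\emph{Step 2: The layers.} Let $Y_j=b_{j-1}\Phi^{(j-1)}-b_j\Phi^{(j)}$. By Lemma \ref{lem:green}, on the annuli above $v_{k+1}-Y_{k+1}$ and $v_k-Y_k$ are constant up to errors $\lesssim\delta$ in the scaled $C^2$ norm. The constants are
\[
\kappa_k^\pm=a_k\pm b_k\bigl(\log(2/\tau_k)-1\bigr)-Y^\pm_k,
\]
where $Y_k^+$ and $Y_k^-$ are the regular values of $Y_{k+1}$ and $Y_k$ at $P_i$. By the definitions of $B$ and $\hat B$,
\begin{equation}\label{eq:kappa}
\kappa_k^+-\kappa_k^-=-(\hat Bb)_k .
\end{equation}

Use the cutoff $\chi(r_i/\tau^{1/2})$ to interpolate between $v_j-Y_j$ and the corresponding constant, at each neck attached to layer $j$. This gives a $G$-invariant function $\tilde v_j$ on all of $\Sigma$. Extend $\varrho$ from layer $j$ to its holes by $r_i$. From Lemma \ref{lem:basic}(iii) and $|\kappa_k^\pm|\lesssim\|w\|_2\leq\tau^{-1/6}\delta$ we get
\begin{equation}\label{eq:outer}
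|L\tilde v_j|\lesssim\delta\,(\varrho^2+\tau)^{-1}.
\end{equation}

We claim that $\sup|\tilde v_j|\lesssim\delta$. The radial function
\[
f(r)=\int_0^r\log(1+\rho^2/\tau)\,\frac{d\rho}{2\rho}
\]
has flat Laplacian $(r^2+\tau)^{-1}$. For $r\leq\eps$ it satisfies $|f|\leq C\ell^2$ and $|\nabla f|+r|\nabla^2f|\leq C\ell(r^2+\tau)^{-1/2}$, so that $\Delta_\Sigma f\geq\frac12(r^2+\tau)^{-1}-C\ell^2$ by \eqref{eq:L}. Sum the functions $\chi(8r_i/\eps)f(r_i)$ over the necks attached to layer $j$, and subtract a constant of the form $C\ell^C$. The result $f_j$ satisfies
\[
|f_j|\lesssim1,\qquad(\Delta_\Sigma-1)f_j\geq c\,(\varrho^2+\tau)^{-1}.
\]
By \eqref{eq:outer} and the maximum principle, the solution $v'$ of $(\Delta_\Sigma-1)v'=L\tilde v_j$ obeys $|v'|\lesssim\delta$. Since $L(\tilde v_j-v')=-(2m+1)v'$, the claim follows from Lemma \ref{lem:nondeg}.

\emph{Step 3: Conclusion.} The claim implies $|\kappa_k^\pm|\lesssim\delta$. By \eqref{eq:kappa} and Lemma \ref{lem:match} we get $|b_k|\lesssim\delta$, and then $|a_k|\lesssim\delta$. Hence $|w|\lesssim\delta$ on the necks by \eqref{eq:inner}, and on the rest of $M$ because $v_j=\tilde v_j+Y_j$ there.
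\end{proof}

\begin{lemma}[Solution modulo the obstruction]\label{lem:solve}
For every $\sigma\in[\sigma_-,\sigma_+]$ there is a unique pair $(w,\lambda)$, with $w$ symmetric and $\lambda\in\R$, such that
\[
\mathcal P(w)=\lambda Z,\qquad \Pi w=0,\qquad \|w\|_2\leq\tau^{5/4}.
\]
The hypersurface $M_w$ is smooth and embedded, and $\lambda$ depends continuously on $\sigma$.
\end{lemma}

\begin{proof}
Given $w$ with $\|w\|_2\leq\tau^{5/4}$, use Lemma \ref{lem:linear} to solve
\[
\mathcal Lw'-\lambda Z=-\mathcal P(0)-\mathcal Q(w),\qquad\Pi w'=0 .
\]
By Lemma \ref{lem:basic}, $\|w'\|_2\lesssim\tau^{4/3}+\tau^{3/2}$, and the map $w\mapsto w'$ has Lipschitz constant $\lesssim\tau^{1/4}$. It is therefore a contraction of the ball into its interior. Its fixed point is smooth by elliptic regularity, and Lemma \ref{lem:embedded} applies.

For fixed $\ell$, the hypersurface $M$ varies continuously with $\sigma$ in the smooth topology. The linearised problem at the fixed point is invertible, by Lemmata \ref{lem:basic}(ii) and \ref{lem:linear}. Continuity now follows from the implicit function theorem and uniqueness.
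\end{proof}

\section{Existence of infinitely many minimally embedded hypertori}\label{sec:existence}

It remains to find a value of $\sigma$ for which $\lambda=0$, and to identify the diffeomorphism type.

\subsection{Preparation: The force on the distinguished neck}

Let $k(i)$ be the level of the neck $i$. The function
\[
\hat h(\xi)=\sum_ic_{k_0k(i)}\,\eta_{k(i)}\,\hat\Phi\bigl(\xi-(0,\varphi_i-\varphi_*)\bigr)-2\log|\xi|
\]
is harmonic on $\{|\xi|<\frac12\}$. Writing $e=(e_1,e_2)$, we define the force
\[
\mathcal F(\sigma)=e\cdot\nabla\hat h(0)+\tfrac12\mu\Gamma_0\Bigl(V'(0)+\tfrac12A'(0)\Bigr)e_1 .
\]

\begin{lemma}[Balancing]\label{lem:force}
There is a constant $c_1\neq0$, independent of $\ell$ and $\sigma$, such that the number $\lambda$ in Lemma \ref{lem:solve} satisfies
\[
\eps\tau^{-2}\lambda=c_1\mathcal F(\sigma)+o(1).
\]
\end{lemma}

\begin{proof}
Let $r$ be the distance from the centre of the distinguished neck, whose waist is $\tau$. Let $S$ be the surface in $(x,t)$-space that represents the part of $M_w$ consisting of this neck and its two layers over $\{r\leq\eps/4\}$. We compute in two ways the first variation $\delta\mathcal A$ of \eqref{eq:area} along the horizontal field $X=\chi(8r/\eps)\,e$.

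The mean curvature is $\lambda Z/\varrho^2$. On the support of $Z$, the magnified surface converges to the catenoid, on which the normal component of $e$ is $\pm\sech s\;e\cdot(\cos\vartheta,\sin\vartheta)$. The sign is fixed by the orientation. Hence
\begin{equation}\label{eq:first}
\delta\mathcal A=\lambda\Bigl(\pm\pi\int\zeta\sech s\,ds+o(1)\Bigr).
\end{equation}

For the second computation, note that the part of $S$ over $\{r\leq2\tau\}$ has area $O(\tau^2)$ and is translated by $X$. It thus contributes $O(\tau^2)$. Over $\Omega=\{2\tau\leq r\leq\eps/4\}$, the surface consists of the graphs of two functions $u^+>u^-$. By \eqref{eq:compare} and $\|w\|_2\leq\tau^{5/4}$,
\[
|u^\pm|\leq C\tau/\eps,\qquad \nabla u^\pm=\pm\tau\nabla\log r+O\bigl(\tau(r\eps)^{-1/2}+\tau^3r^{-3}+\tau^{5/4}r^{-1}\bigr).
\]
In particular $|\nabla u^\pm|\leq C\tau/r$, and the error term has norm $O(\tau)$ in $L^2(\Omega)$. For $u=u^\pm$ and $a,b\in\{1,2\}$, it follows from \eqref{eq:tau} that
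\begin{equation}\label{eq:energy}
\int_\Omega\partial_au\,\partial_bu\,dx=\pi\tau^2\log(\eps/\tau)\,\delta_{ab}+o(\tau^2/\eps)=\frac{\tau^2}{\eps}\Bigl(\frac\pi2\mu\Gamma_0\,\delta_{ab}+o(1)\Bigr).
\end{equation}

The weighted area of the graph of $u$ is $\int_\Omega\bigl(VW(u)+Q(x_1,u,\nabla u)\bigr)dx$, where
\[
Q(x_1,t,\pi)=VW\Bigl(\sqrt{1+A_1\pi_1^2+A_2\pi_2^2}-1\Bigr)
\]
and $(\pi_1,\pi_2)$ stands for the gradient variable. Its variation along $X$ is $I_1+I_2+I_3$, with
\begin{gather*}
I_1=\int_\Omega W(u)\dv(VX)\,dx,\qquad I_2=\int_\Omega X_1\,Q_{x_1}\,dx,\\
I_3=\int_\Omega\Bigl(Q\dv X-\sum_{a,b}Q_{\pi_a}\,\partial_bu\,\partial_aX_b\Bigr)dx .
\end{gather*}

Integrate $I_1$ by parts. On the circle $\{r=2\tau\}$ we have $X=e$ and $VW(u)=1+O(\tau)$, so the boundary term is $O(\tau^2)$. Since $|W'(u)\nabla u|\leq C\tau^2/(\eps r)$, we get $I_1=O(\tau^2)$.

Next,
\[
Q_{x_1}=\tfrac12V'(0)|\nabla u|^2+\tfrac12A'(0)(\partial_2u)^2+O\bigl((r+|u|+|\nabla u|^2)|\nabla u|^2\bigr).
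\]
The last term has integral $O(\tau^2)$, as does $|\nabla u|^2$ over the set where $X\neq e$. By \eqref{eq:energy},
\[
I_2=\frac{\pi\tau^2}{\eps}\Bigl(\tfrac12\mu\Gamma_0\bigl(V'(0)+\tfrac12A'(0)\bigr)e_1+o(1)\Bigr).
\]

The integrand of $I_3$ is supported in $\{\eps/8\leq r\leq\eps/4\}$. We use there the variable $\xi=x/\eps$, centred at the neck. By Lemma \ref{lem:green}(iii) and \eqref{eq:tau}, the $\xi$-gradient of $u^\pm/\tau$ converges uniformly to that of
\[
\hat u^\pm=\pm\log|\xi|+\hat h^\pm,
\]
where $\hat h^\pm$ are harmonic on $\{|\xi|<\frac12\}$ and $\hat h^+-\hat h^-=\hat h$. Therefore
\[
I_3=\frac{\tau^2}\eps\Bigl(\int\sum_{a,b}T_{ab}\,\partial_aX_b\,d\xi+o(1)\Bigr),\qquad T_{ab}=\tfrac12|\nabla\hat u^\pm|^2\delta_{ab}-\partial_a\hat u^\pm\,\partial_b\hat u^\pm ,
\]
with all derivatives taken in $\xi$. The tensor $T$ is divergence free for $\xi\neq0$. So for every small $\rho>0$, with $\mathbf n=\xi/|\xi|$, the last integral equals
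\[
\oint_{|\xi|=\rho}\Bigl((\mathbf n\cdot\nabla\hat u^\pm)(e\cdot\nabla\hat u^\pm)-\tfrac12|\nabla\hat u^\pm|^2\,e\cdot\mathbf n\Bigr).
\]
As $\rho\to0$, only the mixed terms survive, and the limit is $\pm2\pi\,e\cdot\nabla\hat h^\pm(0)$.

Adding the contributions of the two graphs, we find $\delta\mathcal A=2\pi\tau^2\eps^{-1}(\mathcal F(\sigma)+o(1))$. Comparison with \eqref{eq:first} proves the lemma.
\end{proof}

Suppose that $\mathcal F(\sigma_-)$ and $\mathcal F(\sigma_+)$ have opposite signs and stay bounded away from zero as $\ell\to\infty$. By Lemmata \ref{lem:solve} and \ref{lem:force} and the intermediate value theorem, for every large $\ell$ there is then a value of $\sigma$ with $\lambda=0$. We obtain an embedded minimal hypersurface $M^\ell$ diffeomorphic to $M$.

By construction, $\operatorname{vol}(M^\ell)\to N\operatorname{vol}(\Sigma)$. On the waist of the distinguished neck, $|\II|=(\sqrt2+o(1))/\tau\to\infty$. By the Gauss equation, the minimum of the scalar curvature of $M^\ell$ tends to $-\infty$. Hence a subsequence consists of hypersurfaces that are pairwise non-isometric as Riemannian manifolds, and in particular non-congruent.

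\subsection{Two layers}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In cases (A) and (B) we have $\mu=2$, $e=(1,0)$ and $\hat h=2(\hat\Phi-\log|\xi|)$. Thus $e\cdot\nabla\hat h(0)=2\gamma$, and \eqref{eq:F} gives
\[
\mathcal F(\sigma)=\frac{\Gamma_0}{\cos\beta}\,\frac{F'(\sigma)}{F(\sigma)}+O(\ell^{-2}).
\]
By the choice of $\sigma_\pm$, the sign condition holds. The hypersurface $M$ consists of two graphs over the exterior of a tubular neighbourhood of $K$ in $\Sigma$, joined along their common boundary. It is therefore diffeomorphic to the double of this exterior.

If $p=1$, we use case (A) with $n=q+1$. The map $\alpha\mapsto\alpha-\ell\psi$ defines a diffeomorphism of $\Sigma\cong S^1\times\Sp^n$. It sends $K$ to the product of $S^1$ with the round $(n-2)$-sphere $\{\theta=\theta_0,\ \alpha=0\}$. The exterior of that sphere in $\Sp^n$ is $S^1\times D^{n-1}$, whose double is $S^1\times S^{n-1}$. Hence $M\cong S^1\times S^1\times S^q$, in $\Sp^{q+3}$.

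If $p=2$, we use case (B) with $d=q$. Now $K$ is the product of $\Sp^q$ with the curve $\{\theta=\theta_0,\ \alpha=\ell\alpha'\}\subset\Sp^3$. This is a torus knot of type $(\ell,1)$, so it is unknotted. Its exterior is a solid torus, whose double is $S^1\times S^2$. Hence $M\cong S^q\times S^1\times S^2$, in $\Sp^{q+4}$.
\end{proof}

\subsection{Many layers}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
We use case (C), in which $e=(0,1)$. If $N\geq4$, the matrix $B^\infty$ is invariant under $k\mapsto N-k$, so $\eta_{k_0-1}=\eta_{k_0+1}$. Call this number $\bar\eta$. The rows $1$ and $k_0$ of $B^\infty\eta=\mu\eta$ read
\[
2\eta_1-D_2\eta_2=\mu\eta_1,\qquad 4-2\bar\eta=\mu .
\]
The first gives $\mu<2$, and the second then gives $\bar\eta>1$. If $N=2$, set $\bar\eta=0$.

We have $\partial_2\hat\Phi(0,\xi_2)=\frac12\cot(\xi_2/2)$. The distinguished neck at $\sigma$ interacts with the neck of the same level at $-\sigma$, and with the necks of the adjacent levels at $0$ and $\pi$. Therefore
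\[
\mathcal F(\sigma)=\cot\sigma-\frac{\bar\eta}2\cot\frac\sigma2+\frac{\bar\eta}2\tan\frac\sigma2=(1-\bar\eta)\cot\sigma .
\]
Since $\bar\eta\neq1$, this has opposite signs at $\frac\pi4$ and $\frac{3\pi}4$, as required.

To identify $M$, we again apply the diffeomorphism $\alpha\mapsto\alpha-\ell\psi$, now to a tubular neighbourhood $S^1\times\Sp^3\times I$ of $\Sigma$. It turns $\varphi$ into $\alpha-\alpha'$, so that $(2\theta,\varphi)$ become polar coordinates on the base $S^2$ of the Hopf fibration. Thus $M\cong S^1\times P$, where $P$ is the restriction of the Hopf bundle $\Sp^3\times I\to S^2\times I$ to a closed connected surface $S\subset S^2\times I$.

The surface $S$ is embedded, hence orientable. It consists of $N$ spheres joined by $N$ necks, so its Euler characteristic is zero and it is a torus. Consecutive layers have opposite orientations and $N$ is even, so the projection $S\to S^2$ has degree zero. The circle bundle $P\to S$ therefore has Euler number zero and is trivial. We conclude that $P\cong T^3$ and $M\cong T^4$.
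\end{proof}

\begin{remark}\label{rem:limits}
Our construction needs each neck to follow a single orbit of codimension two in $\Sigma$, and it needs one further circle of isometries for the twisting. For $T^m$ this calls for a torus of rank $m-1$ in $\mathrm O(m+2)$, which exists only if $m\leq4$. Minimal hypertori in $\Sp^6$ and beyond thus lie outside the reach of this method. We also leave open whether the volume of minimally embedded hypertori in $\Sp^4$ is bounded, and whether the hypertorus of Carlotto and Schulz is unique among those with $\mathrm O(2)\times\mathrm O(2)$ symmetry.
\end{remark}

\end{document}
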